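\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\begin{document}

\title[Iwahori-Hecke Convolution on $SL_2$]
{A Short Proof that Iwahori-Hecke Convolution on $SL_2$\\
over $2$-dimensional Local Fields is Well-defined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.-H. Lee defined a convolution product for Iwahori double cosets of $SL_2$ over a $2$-dimensional local field, and proved that it is well-defined by an analysis of sixteen cases. In this paper we deduce his theorem from one inequality for $2\times 2$ matrices, without listing any coset representatives. The argument applies directly to the infinite linear combinations that make up his Hecke algebra. We also determine the center of the algebra without using its multiplication table.
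\end{abstract}

\maketitle

\section*{Introduction}

The Iwahori-Hecke algebra of a $p$-adic group can be defined because each double coset of an Iwahori subgroup is a finite union of cosets \cite{IM}. Over a $2$-dimensional local field this finiteness fails. Parshin pointed out the difficulty and posed the problem of defining a Hecke algebra in that setting \cite{Pa}.

Several constructions are now available. Kapranov obtained double affine Hecke algebras from groups over $2$-dimensional local fields \cite{Ka}. Working with the rank two valuation ring, Kim and Lee constructed a spherical Hecke algebra of $SL_2$ \cite{KL}, and Lee constructed an Iwahori-Hecke algebra of $SL_2$ \cite{Lee}. Different algebras were defined by Avni using motivic integration, in the appendix to \cite{HK}, and by Ma using $\mathbb{C}((X))$-valued integration on $GL_n$ \cite{Ma}.

The main theorem of Lee's paper \cite[Theorem 2.7]{Lee} says that his convolution product is well-defined: the structure constants are finite, and the support of a product is bounded in the required direction. His proof, the only one we know of, starts from a rule for locating a matrix in the Bruhat decomposition and from four lists of coset representatives. It then divides into sixteen cases. The product is extended to infinite linear combinations by means of a complete multiplication table.

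In this paper, we replace these computations by a comparison of two factorizations $x=yz=y'z'$ of the same matrix. If $\delta$ denotes the negative of the least valuation of an entry, and if $\delta(y),\delta(y')\le\alpha$ and $\delta(z),\delta(z')\le\beta$, then
\[ \delta(z'z^{-1})\le \alpha+\beta-\delta(x). \]
Lee's restriction on the support of the product makes the right-hand side lie in the subgroup $\mathbb{Z}\times\{0\}$ of the value group. This leaves only finitely many cosets for $z'$. The case $z'=z$ of the same inequality bounds the support.

The tools are classical. The least valuation of an entry, and the pair of lattices in Lemma \ref{lem-finite}, appear in Parshin's proof of the Bruhat decomposition \cite{Pa}. The inequality is an instance of the four-point condition in the $\Lambda$-tree of $SL_2$ over a valued field (for this tree see \cite{MS,Mo}). We prove it directly in a few lines, so no theory of trees is needed. What is new here is the observation that it implies Lee's theorem.

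The paper has three sections. The first contains the notation and two lemmas, and the second completes the proof of the main theorem. The third is a supplement, in which we prove Lee's other theorem \cite[Theorem 3.3]{Lee}, on the center, without the multiplication table. There we also note that the product is not associative, contrary to \cite[Proposition 2.11]{Lee}; both theorems hold nevertheless. Numbered references to \cite{Lee} are to the arXiv version, and no result of \cite{Lee} is used in our proofs.

\vskip 1 cm

\section{Bruhat Decomposition and Valuations}

In this section, we set up the notation and prove the two lemmas on which the main theorem rests.

\vskip 5mm

Let $F$ be a $2$-dimensional local field with residue fields $F_1$ and $\mathbb{F}_q$, and let $v:F^\times\to\mathbb{Z}^2$ be its rank two valuation, with $v(0)=\infty$. The order on $\mathbb{Z}^2$ is lexicographic, the second coordinates being compared first. Choose $t_1,t_2\in F$ with $v(t_1)=(1,0)$ and $v(t_2)=(0,1)$. The valuation ring $O$ of $v$ has maximal ideal $t_1O$, and $O/t_1O=\mathbb{F}_q$. For $\lambda=(i,j)$ we write $t^\lambda=t_1^it_2^j$ and $|\lambda|=\max(\lambda,-\lambda)$.

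Let $G=SL_2(F)$, and let $I$ be the group of matrices in $SL_2(O)$ whose lower left entry lies in $t_1O$. Let $R$ be the set of matrices
\[ \eta^{(1)}_\lambda=\begin{pmatrix} t^\lambda&0\\0&t^{-\lambda}\end{pmatrix},\qquad
\eta^{(2)}_\lambda=\begin{pmatrix} 0&t^\lambda\\-t^{-\lambda}&0\end{pmatrix}\qquad(\lambda\in\mathbb{Z}^2), \]
and put $C^{(a)}_\lambda=I\eta^{(a)}_\lambda I$. The definition of the convolution product presupposes the Bruhat decomposition.

\begin{Prop} \cite[Theorem 2]{Pa}
The group $G$ is the disjoint union of the double cosets $C^{(a)}_\lambda$, where $a=1,2$ and $\lambda\in\mathbb{Z}^2$.
\end{Prop}

For $x\in G$, let $\eta(x)$ be the element of $R$ that lies in $IxI$.

For a matrix or vector $A$ over $F$, let $v(A)$ be the least valuation of its entries. Then $v(AB)\ge v(A)+v(B)$. For $x\in G$, put $\delta(x)=-v(x)$. The matrices $x$ and $x^{-1}$ have the same entries up to sign and position, so $\delta(x^{-1})=\delta(x)$. Elements of $I$ and their inverses have entries in $O$, so $\delta$ is constant on double cosets. Hence
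\begin{equation}\label{eqn-delta}
\delta(x)=|\lambda|\ge (0,0)\qquad\text{for } x\in C^{(a)}_\lambda .
\end{equation}

\begin{Lem}\label{lem-finite}
For each integer $n\ge0$, the set $B_n=\{x\in G:\delta(x)\le(n,0)\}$ is a finite union of cosets $Ix$.
\end{Lem}

\begin{proof}
Let $G$ act on row vectors from the right. The stabilizer of the pair of modules $L=O\oplus O$ and $L'=t_1O\oplus O$ is $I$, so the coset $Ix$ is determined by $(Lx,L'x)$. If $x\in B_n$, then $t_1^nx$ and $t_1^nx^{-1}$ have entries in $O$, and therefore
\[ t_1^{n+1}L\subset t_1Lx\subset L'x\subset Lx\subset t_1^{-n}L. \]
The group $t_1^{-n}L/t_1^{n+1}L$ has $q^{4n+2}$ elements, so there are finitely many such pairs.
\end{proof}

\begin{Lem}\label{lem-key}
Let $x\in R$ and $\alpha,\beta\in\mathbb{Z}^2$. Suppose that $x=yz=y'z'$ in $G$, where $\delta(y),\delta(y')\le\alpha$ and $\delta(z),\delta(z')\le\beta$. Then
\[ \delta(z'z^{-1})\le\alpha+\beta-\delta(x). \]
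\end{Lem}

\begin{proof}
The two columns of $x$ have valuations $\pm\delta(x)$. Consider the one with valuation $+\delta(x)$. Since $z=y^{-1}x$ and $z'=y'^{-1}x$, the corresponding columns of $z$ and $z'$ have valuation at least $\delta(x)-\alpha$. The remaining columns of $z$ and $z'$ have valuation at least $-\beta$. Now
\[ z'z^{-1}=\begin{pmatrix}
z'_{11}z_{22}-z'_{12}z_{21}& z'_{12}z_{11}-z'_{11}z_{12}\\
z'_{21}z_{22}-z'_{22}z_{21}& z'_{22}z_{11}-z'_{21}z_{12}
\end{pmatrix}, \]
and each product here has one factor from a first column and one from a second column. Thus $v(z'z^{-1})\ge\delta(x)-\alpha-\beta$.
\end{proof}

\vskip 1 cm

\section{The Iwahori-Hecke algebra}

In this section, we recall Lee's convolution product and prove the main theorem.

\vskip 5mm

Write $\chi^{(a)}_{i,j}$ for the characteristic function of $C^{(a)}_{i,j}$, and let $C_j$ be the union of the $C^{(a)}_{i,j}$ over all $a$ and $i$. Lee considers functions of the types
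\begin{equation}\label{eqn-type}
\sum_{r\le i}c_r\chi^{(a)}_{r,j}\quad(j>0),\qquad
\sum_{r\ge i}c_r\chi^{(a)}_{r,j}\quad(j<0),\qquad
\sum_{i\le r\le i'}c_r\chi^{(a)}_{r,j}\quad(j=0),
\end{equation}
with $c_r\in\mathbb{C}$. Let $\mathcal{H}_j$ be the space of functions $f^{(1)}+f^{(2)}$, where $f^{(a)}$ has the form (\ref{eqn-type}) with indices $a$ and $j$. Put $\mathcal{H}(G,I)=\bigoplus_j\mathcal{H}_j$.

According as $j>0$, $j<0$ or $j=0$, we have $|(r,j)|=(r,|j|)$, $(-r,|j|)$ or $(|r|,0)$. So by (\ref{eqn-delta}) the three types express a single condition. An $I$-bi-invariant function $f$ supported in $C_j$ belongs to $\mathcal{H}_j$ if and only if
\begin{equation}\label{eqn-bound}
\delta\le(M,|j|)\ \text{ on the support of $f$, for some } M\in\mathbb{Z}.
\end{equation}

\begin{Def}
For $f\in\mathcal{H}_j$ and $g\in\mathcal{H}_l$, set
\begin{equation}\label{eqn-conv}
(f*g)(x)=\begin{cases}
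q^{-1}\displaystyle\sum_{Iz\in I\backslash G}f\bigl(\eta(x)z^{-1}\bigr)\,g(z)&\text{if } jl\ge0\text{ and } x\in C_{j+l},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{Def}

Each summand depends only on the coset $Iz$. For $f=\chi^{(a)}_{i,j}$ and $g=\chi^{(b)}_{k,l}$ this is \cite[Definition 2.4]{Lee}.

\begin{Thm}\label{thm-product}
Let $f\in\mathcal{H}_j$ and $g\in\mathcal{H}_l$. Then the sum in (\ref{eqn-conv}) has only finitely many nonzero terms, and $f*g\in\mathcal{H}_{j+l}$.

In particular, for all $a,b\in\{1,2\}$ and $(i,j),(k,l)\in\mathbb{Z}^2$, the product $\chi^{(a)}_{i,j}*\chi^{(b)}_{k,l}$ is a well-defined function whose $\chi^{(1)}$-part and $\chi^{(2)}$-part are of the types in (\ref{eqn-type}).
\end{Thm}

\begin{proof}
We may assume $jl\ge0$, so that $|j|+|l|=|j+l|$. By (\ref{eqn-bound}), there are bounds $\alpha=(M,|j|)$ and $\beta=(N,|l|)$ for $\delta$ on the supports of $f$ and $g$, respectively. Let $x\in R\cap C_{j+l}$. The second coordinate of $\delta(x)$ is $|j+l|$, so
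\[ \alpha+\beta-\delta(x)=(n,0)\qquad\text{for some } n\in\mathbb{Z}. \]
Suppose that the sum for $(f*g)(x)$ has a nonzero term, and fix an element $z$ that gives one. If $z'$ also gives a nonzero term, then Lemma \ref{lem-key}, with $y=xz^{-1}$ and $y'=xz'^{-1}$, shows that
\[ \delta(z'z^{-1})\le(n,0). \]
Taking $z'=z$, we get $n\ge0$, that is, $\delta(x)\le(M+N,|j+l|)$. For general $z'$ we get $z'\in B_nz$, and this set is a finite union of cosets $Iz'$ by Lemma \ref{lem-finite}. Hence the sum is finite. The function $f*g$ is $I$-bi-invariant and supported in $C_{j+l}$ by definition, and the bound on $\delta(x)$ is condition (\ref{eqn-bound}) for it.
\end{proof}

\begin{Rmk}
The second assertion is \cite[Theorem 2.7]{Lee}. There too the types are to be read for the two parts separately, since both can occur in one product, as in (\ref{eqn-quad}) below. The first assertion extends $*$ to all of $\mathcal{H}(G,I)$. Because the sum (\ref{eqn-conv}) is finite, this extension agrees with the term-by-term extension used in \cite{Lee}.
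\end{Rmk}

\vskip 1 cm

\section{The center of $\mathcal{H}(G,I)$}

In this section, we find the center of $\mathcal{H}(G,I)$, meaning the set of $\zeta$ such that $\zeta*f=f*\zeta$ for all $f$. Nothing here is needed for Theorem \ref{thm-product}.

\vskip 5mm

Let $\mathcal{F}$ be the space of all $I$-bi-invariant functions on $G$. If $f,g\in\mathcal{F}$ and one of them lies in $\mathcal{H}_0$, we can form the ordinary convolution
\[ (fg)(x)=q^{-1}\sum_{Iz\in I\backslash G}f(xz^{-1})g(z)\qquad(x\in G). \]
The sum is finite by Lemma \ref{lem-finite}, since $z$ is confined to $B_n$ or to $B_nx$, with $n$ depending only on the factor in $\mathcal{H}_0$. In particular, the product may be computed term by term in the other factor. The set $C_0=\bigcup_nB_n=SL_2(O[t_1^{-1}])$ is a group, so this product coincides with $*$ on $\mathcal{H}_0$. The usual changes of variable show that $\mathcal{F}$ is an $\mathcal{H}_0$-bimodule, and that $f^\vee(x)=f(x^{-1})$ satisfies $(fg)^\vee=g^\vee f^\vee$. For $h\in\mathcal{H}_0$ and $f\in\mathcal{H}_j$, one obtains $h*f$ and $f*h$ from $hf$ and $fh$ by discarding the parts outside $C_j$.

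The reduction map $C_0\to SL_2(F_1)$ is surjective, and $I$ is the inverse image of the standard Iwahori subgroup. So $\mathcal{H}_0$ is the classical Iwahori-Hecke algebra of $SL_2(F_1)$. Its identity is $\iota=q\chi^{(1)}_{0,0}$. Let $T_w$ be $q$ times the characteristic function of $IwI$, and put $s_0=\eta^{(2)}_{0,0}$ and $s_1=\eta^{(2)}_{-1,0}$. We use the following standard facts about $SL_2(F_1)$, lifted to $C_0$. For $s\in\{s_0,s_1\}$, the set $I\cup IsI$ is a group, and $IsI=\coprod_uIsu$, where
\[ u=\begin{pmatrix}1&c\\0&1\end{pmatrix}\ \text{ if } s=s_0,\qquad
u=\begin{pmatrix}1&0\\t_1c&1\end{pmatrix}\ \text{ if } s=s_1, \]
and $c$ runs through a set of representatives of $O/t_1O$ containing $0$. Moreover
\begin{equation}\label{eqn-quad}
T_s^2=(q-1)T_s+q\iota ,
\end{equation}
so $T_s$ is invertible \cite{IM}. By Bernstein's theorem \cite{Lu}, the center of $\mathcal{H}_0$ is $\mathbb{C}[Z]$, where
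\[ Z=\Theta+\Theta^{-1},\qquad \Theta=q^{-1}T_{s_0}T_{s_1}=\chi^{(1)}_{1,0}. \]
In the notation of \cite{Lee}, $Z=\Theta_{1,0}+\Theta_{-1,0}$.

If $w=\pm\eta^{(a)}_{i,j}$, then $j$ is the exponent of $t_2$ in the first row of $w$. Hence $ws\in C_j$ and $sw\in C_{-j}$ for $s\in\{s_0,s_1\}$. The multiplication rule of \cite{IM} extends to such $w$, with the usual proof.

\begin{Lem}\label{lem-IM}
Let $w=\pm\eta^{(a)}_{i,j}$ with $j\ne0$, and let $s\in\{s_0,s_1\}$. Then
\[ T_sT_w=\begin{cases}
T_{sw}&\text{if } s=s_0,\ j<0,\text{ or } s=s_1,\ j>0,\\
(q-1)T_w+qT_{sw}&\text{otherwise.}
\end{cases} \]
\end{Lem}

\begin{proof}
Consider the first case, and put $\lambda=(i,j)$. For $u$ as above, $w^{-1}uw$ is an elementary matrix with off-diagonal entry $\pm ct^{-2\lambda}$ if $s=s_0$, and $\pm t_1ct^{2\lambda}$ if $s=s_1$. This entry lies in $t_1O$. So $w^{-1}uw\in I$ and $IsIwI=IswI$, and $T_sT_w$ is a multiple of $T_{sw}$. Since $s^{-1}=-s$, its value at $sw$ is $\sum_uT_w(susw)$. The term $u=1$ equals $q$. If $u\ne1$, then $sus\notin I$, so $sus\in IsI$ and $susw\in IswI\ne IwI$. Hence the other terms vanish, and $T_sT_w=T_{sw}$.

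In the second case, the first case applies to $sw$ and gives $T_w=T_sT_{sw}$. Multiply by $T_s$ and use (\ref{eqn-quad}).
\end{proof}

\begin{Thm}\label{thm-center}
The center of $\mathcal{H}(G,I)$ is $\mathbb{C}[Z]$, the center of $\mathcal{H}_0$.
\end{Thm}

\begin{proof}
The element $\Theta^\vee=q^{-1}T_{s_1}T_{s_0}$ is conjugate to $\Theta$ in $\mathcal{H}_0$, so $Z=\Theta^\vee+(\Theta^\vee)^{-1}=Z^\vee$. We have $s_0s_1=-\eta^{(1)}_{1,0}$ and $s_1s_0=-\eta^{(1)}_{-1,0}$. Two applications of Lemma \ref{lem-IM} give
\[ \Theta\,\chi^{(a)}_{i,j}=q^{-1}\chi^{(a)}_{i+1,j}\quad(j>0),\qquad
\Theta^\vee\chi^{(a)}_{i,j}=q^{-1}\chi^{(a)}_{i-1,j}\quad(j<0). \]
Thus, if $j\ne0$ has sign $\epsilon=\pm1$, then
\[ Z\chi^{(a)}_{i,j}=q^{-1}\chi^{(a)}_{i+\epsilon,j}+q\chi^{(a)}_{i-\epsilon,j}. \]
The involution $\vee$ fixes $\chi^{(2)}_{i,j}$ and exchanges $\chi^{(1)}_{i,j}$ with $\chi^{(1)}_{-i,-j}$. Applying it, we find that $\chi^{(a)}_{i,j}Z$ is given by the same formula. So $Z$, and hence every polynomial in $Z$, commutes with all of the bimodule $\mathcal{F}$. Discarding the parts outside $C_j$, we see that $\mathbb{C}[Z]$ commutes with each $\mathcal{H}_j$ under $*$.

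Conversely, let $\zeta=\sum_j\zeta_j$ be central, with $\zeta_j\in\mathcal{H}_j$. Fix $j\ne0$ and choose $s$ as in the first case of Lemma \ref{lem-IM}. Then $T_s\zeta_j$ is supported in $C_{-j}$, so $T_s*\zeta_j=0$. Comparing the components of $T_s*\zeta$ and $\zeta*T_s$ in $\mathcal{H}_j$, we get $\zeta_j*T_s=0$. For $w\in R\cap C_j$, apply Lemma \ref{lem-IM} to $w^{-1}$ and then apply $\vee$. This shows that $T_wT_s$ is a linear combination of $T_w$ and $T_{ws}$, both of which are supported in $C_j$. Hence $\zeta_jT_s=\zeta_j*T_s=0$, and $\zeta_j=0$ because $T_s$ is invertible. Therefore $\zeta$ lies in the center of $\mathcal{H}_0$.
\end{proof}

\begin{Rmk}
We have worked in $\mathcal{F}$ because $*$ is not associative. Indeed, let $T=T_{s_0}$ and $f=\chi^{(1)}_{0,-1}$. Lemma \ref{lem-IM} gives $T*f=0$, and so by (\ref{eqn-quad})
\[ T*(T*f)=0,\qquad (T*T)*f=qf\ne0. \]
Both relations used here are also recorded in \cite[Section 3]{Lee}. Thus \cite[Proposition 2.11]{Lee} does not hold as stated. The proofs of Theorems \ref{thm-product} and \ref{thm-center} do not depend on it.
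\end{Rmk}

\vskip 1 cm

\begin{thebibliography}{Lee}

\bibitem[HK]{HK} E. Hrushovski and D. Kazhdan, \emph{The value ring of geometric motivic integration, and the Iwahori Hecke algebra of $SL_2$}, with an appendix by N. Avni, Geom. Funct. Anal. \textbf{17} (2008), 1924--1967; arXiv:math/0609115.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $\mathfrak{p}$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Ka]{Ka} M. Kapranov, \emph{Double affine Hecke algebras and $2$-dimensional local fields}, J. Amer. Math. Soc. \textbf{14} (2001), 239--262.

\bibitem[KL]{KL} H. H. Kim and K.-H. Lee, \emph{Spherical Hecke algebras of $SL_2$ over $2$-dimensional local fields}, Amer. J. Math. \textbf{126} (2004), 1381--1399.

\bibitem[Lee]{Lee} K.-H. Lee, \emph{Iwahori-Hecke algebras of $SL_2$ over $2$-dimensional local fields}, Canad. J. Math. \textbf{62} (2010), 1310--1324; arXiv:math/0506115.

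\bibitem[Lu]{Lu} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

\bibitem[Ma]{Ma} X. Ma, \emph{Hecke algebras of $\mathrm{GL}_n$ over $2$-dimensional local fields}, preprint (2026), arXiv:2601.01610.

\bibitem[Mo]{Mo} J. W. Morgan, \emph{$\Lambda$-trees and their applications}, Bull. Amer. Math. Soc. \textbf{26} (1992), 87--112.

\bibitem[MS]{MS} J. W. Morgan and P. B. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures, I}, Ann. of Math. \textbf{120} (1984), 401--476.

\bibitem[Pa]{Pa} A. N. Parshin, \emph{Vector bundles and arithmetical groups I. The higher Bruhat-Tits tree}, Proc. Steklov Inst. Math. \textbf{208} (1995); arXiv:alg-geom/9605001.

\end{thebibliography}

\end{document}
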